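\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{cor}[main]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\eps{\varepsilon}
\def\D{\mathcal D}
\def\T{\mathcal T}

\begin{document}
\title{Hermitian Poincar\'e-Einstein $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the conformally compact Einstein $4$-manifolds that are Hermitian, not anti-self-dual, and not simply connected. The underlying manifolds form an explicit list of star-shaped plumbings. The metrics are determined by finitely many parameters and an arbitrary orbifold metric of prescribed area on a Riemann surface. The classification extends to simply connected manifolds when the canonical Killing field is periodic and the self-dual Weyl curvature satisfies an explicit bound.
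\end{abstract}

\section{Introduction}\label{intro}

Let $M$ be the interior of a smooth compact connected $4$-manifold $\overline M$ with non-empty boundary, and let $\varrho$ be a boundary defining function. A metric $h$ on $M$ is {\em Poincar\'e-Einstein} if $\Ric=-3h$ and $\varrho^2h$ extends to a smooth metric on $\overline M$. We will call such a metric {\em Hermitian} if $M$ is equipped with an integrable orthogonal complex structure $J$, and if the self-dual Weyl tensor $W_+$ of the complex orientation is not identically zero. By a theorem of Derdzi\'nski \cite{derd}, the simple eigenvalue of $W_+$ can then be written as $s^3/6$, where $s$ is nowhere zero, and
$$g=s^2h$$
is a Bach-flat K\"ahler metric of scalar curvature $s$. In particular, $\xi=J\nabla|s|$ is a Killing field. The problem addressed here is to find all such metrics. Our first result identifies the manifolds that occur.

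\begin{main}\label{topo}
Let $M$ be a connected oriented $4$-manifold that is not simply connected. Then $M$ admits a Hermitian Poincar\'e-Einstein metric compatible with its orientation if and only if it is the interior of a star-shaped plumbing of oriented disk bundles of the following kind:
\begin{enumerate}[{\rm (a)}]
\item the central surface has genus $\gamma\geq1$ and arbitrary self-intersection $b$; and
\item the arms, of which there may be any number, are chains of spheres of self-intersection $\leq-3$, except that, when $b>2\gamma-2$, the spheres meeting the central surface may also have self-intersection $-2$.
\end{enumerate}
\end{main}

Describing the metrics requires some bookkeeping. Given $s_*\neq0$ with $s_*^3>-12$, set $x_*=|s_*|$. For $x\in[0,x_*]$, let $s=\pm x$ have the sign of $s_*$, and put
$$\mu(x)=\frac{12+s^3}{12x}.$$
A {\em skeleton} consists of such an $s_*$, a number $\nu>0$, a compact connected Riemann surface $\Sigma$, and the following further data.
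\begin{itemize}
\item A {\em core}, of one of two kinds.
\begin{itemize}
\item A {\em curve core} is an integer $b$ and a number $N_*>0$ with
\begin{equation}\label{core}
\mu(x_*)=\nu,\qquad (s_*^3-6)N_*=12\pi s_*^2\,(\chi(\Sigma)+b).
\end{equation}
\item A {\em point core} is a pair of coprime positive integers $m_1,m_2$ with $\mu(x_*)=\nu(m_1+m_2)$. Here we require $\Sigma=\CP_1$, and set $b=-1/(m_1m_2)$ and $N_*=0$.
\end{itemize}
\item Finitely many distinct points $o_i\in\Sigma$, each carrying a {\em chain}. This consists of integers $n_0>\dots>n_k\geq1$ and levels $0<x_1<\dots<x_k<x_*$, $k\geq 0$, such that
\begin{equation}\label{chain}
\mu(x_j)=\nu(n_{j-1}-n_j),\qquad n_j\mid n_{j-1}+n_{j+1}\qquad(1\leq j\leq k).
\end{equation}
Here $(n_k,n_{k+1})=(1,0)$, with one exception: for a point core, $0$ and $\infty$ are among the $o_i$, and have $(n_k,n_{k+1})=(m_1,-m_2)$ and $(m_2,-m_1)$, respectively.
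\end{itemize}
To a skeleton we attach the concave piecewise linear function
\begin{equation}\label{area}
N(x)=N_*-\frac{2\pi}{\nu}\Big[b\,(x_*-x)+\sum_{\rm chains}\sum_{j=1}^k\frac{(x_j-x)_+}{n_{j-1}n_j}\Big].
\end{equation}
A {\em boundary metric} for the skeleton is a smooth conformal orbifold metric $\check g$ on $\Sigma$, with cone angle $2\pi/n_0$ at each $o_i$, and of total area $N(0)$. Boundary metrics exist exactly when $N(0)>0$.

\begin{main}\label{geom}
Hermitian Poincar\'e-Einstein metrics are related to skeletons as follows.
\begin{enumerate}[{\rm I.}]
\item If $\xi$ is periodic, the metric determines a skeleton, in which $s_*$ is the extreme value of $s$ and $2\pi/\nu$ is the period of $\xi$. The quotient of $(\partial\overline M,g)$ by the circle action is $\Sigma$, equipped with a boundary metric.
\item Conversely, every skeleton with $s_*^3<24$, together with any boundary metric, arises in this way. Up to isomorphism over $\Sigma$, the corresponding solutions are parameterized by the torus $H^1(\Sigma,\RR)/H^1(\Sigma,\ZZ)$.
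\item If $M$ is not simply connected, then $\xi$ is periodic and $s_*^3<24$.
\end{enumerate}
\end{main}

The classification is thus complete when $\pi_1(M)\neq1$. When $M$ is simply connected, it omits the solutions with non-periodic $\xi$, and those with $s_*^3\geq24$. The inequality $s_*^3<24$ just says that the eigenvalues of $W_+$ are everywhere less than $4$, and it is automatic if $s<0$. Here is the simplest simply connected case.

\begin{cor}\label{ball}
Let $\check g$ be any Riemannian metric on $S^2$. Then the $4$-ball carries a Hermitian Poincar\'e-Einstein metric with $s<0$, unique up to isometry, for which $\xi$ generates a free circle action on the boundary with quotient $(S^2,\check g)$.
\end{cor}

Let us compare these statements with earlier work.
\begin{itemize}
\item Closed Hermitian Einstein $4$-manifolds were classified by LeBrun \cite{lebuniq}. For the Ricci-flat analogue, see Biquard-Gauduchon \cite{bg} and Li \cite{li}.
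\item Explicit Hermitian Poincar\'e-Einstein metrics on line bundles go back to B\'erard-Bergery \cite{bb} and Page-Pope \cite{pp}; see also \cite{os}. Chains of spheres of self-intersection $\leq-3$ appear in the toric, half conformally flat Einstein metrics of Calderbank and Singer \cite{cs}.
\item The closest work is that of Li and Liu \cite{ll1}, who began the general study of our problem. They extended $\xi$ to the boundary, reduced the Einstein equation to an equation of Toda type, and formulated the Dirichlet problem used here. They solved it for regular circle actions on line bundles over surfaces of positive genus. In our terms, this is the case of a curve core of positive genus with no chains. Their sequel \cite{ll2} concerns cusps. What is new here is the treatment of isolated fixed points, exceptional orbits and genus zero, and hence the classification. In particular, $b_2(M)$ can now be arbitrarily large.
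\end{itemize}

Our guiding idea comes from LeBrun's study \cite{bach} of {\em closed} Bach-flat K\"ahler surfaces. He treats $s$ as a Morse-Bott function, and controls its critical points by evaluating there the constant scalar curvature of $s^{-2}g$. We use the same identity quantitatively: it determines the level of each critical point from the weights of $\xi$. This is the first equation in \eqref{chain}. It both restricts the topology and tells us exactly where to put the singularities of the Toda equation.

The skeleton is extracted in \S\ref{morse} and \S\ref{toda}. We solve the singular Dirichlet problem in \S\ref{dirichlet}, and show in \S\ref{fill} that its solutions give smooth $4$-manifolds. The main results are assembled in \S\ref{proofs}, and \S\ref{open} describes what remains open.

\section{The Scalar Curvature as a Morse Function}\label{morse}

Throughout, $\Delta=\tr\nabla\nabla$, and unmarked operators refer to $g$. The Riemannian Goldberg-Sachs theorem \cite{ag} says that $W_+$ has a double eigenvalue on a Hermitian Einstein $4$-manifold, so \cite[Prop.~5]{derd} yields the facts quoted in \S\ref{intro}. As in \cite{bach}, the equation $\Ric(s^{-2}g)=-3s^{-2}g$ becomes
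\begin{align}
&s\Ric_0+2\Hess_0s=0,\label{tf}\\
&\kappa:=s^3+6s\Delta s-12|\nabla s|^2=-12.\label{kappa}
\end{align}
Set $x=|s|$ and $Y=-\nabla x$. Then $Y$ is real holomorphic, and \eqref{kappa} reads
\begin{equation}\label{lap}
\Delta x=\frac2x|\nabla x|^2-2\mu(x).
\end{equation}

\begin{lem}[cf.~\cite{ll1}]\label{bdry}
Both $g$ and $J$ extend smoothly to $\overline M$, and $x$ is a boundary defining function.
\end{lem}
\begin{proof}
Let $\bar W$ be the Weyl tensor of $\varrho^2h$. Since $h$ is Einstein, $\varrho^{-1}\bar W$ is divergence-free for $\varrho^2h$. Hence the contraction of $\bar W$ with $d\varrho$ vanishes on the boundary, and in dimension four this forces $\bar W=0$ there. As an endomorphism of $\Lambda^+$, therefore, $W_+(h)=\varrho^3T$ with $T$ smooth on $\overline M$.

The sectional curvature of $h$ is $-1+O(\varrho^2)$. Applying the Jacobi equation to $\xi$ along the geodesics normal to the boundary gives $|\xi|_h\leq C/\varrho$. Since $|d(1/s)|_h=|\xi|_h$, integration gives $|s|\geq\varrho/C$. Thus $T$ is nowhere zero on $\overline M$. Its simple eigenvalue and the corresponding eigenspace are therefore smooth, and these determine $s/\varrho$ and $\pm J$.
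\end{proof}

\begin{lem}\label{crit}
The extreme value $s_*$ of $s$ satisfies $s_*^3>-12$, and is attained along a connected set $\mathcal C$ which is a point or a compact complex curve. All other critical points of $x$ are non-degenerate saddles of index $2$. If $\mathcal C$ is a curve, $\xi$ is periodic. If $M$ is not simply connected, $\mathcal C$ is a curve of positive genus.
\end{lem}
\begin{proof}
We follow \cite[Lemma 1 and Prop.~3]{bach}. Because $\xi$ is a non-trivial holomorphic Killing field, $x$ is a Morse-Bott function with $J$-invariant Hessian. By \eqref{lap}, $\Delta x=-2\mu(x)$ at every critical point. At a maximum this shows that $\mu(x_*)>0$, which means that $s_*^3>-12$. Hence $\mu>0$ on $(0,x_*]$, and $x$ has no interior local minima.

As $c$ decreases, the set $\{x\geq c\}$ therefore changes only by acquiring a new component at a local maximum, or a $2$-handle at a saddle. Neither operation joins components, so the local maxima form one connected set $\mathcal C$, and $\pi_1(\mathcal C)\to\pi_1(M)$ is onto. If $\mathcal C$ is a curve, $\xi$ rotates its normal bundle at the constant rate $\mu(x_*)$, and so is periodic.
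\end{proof}

Now suppose that $\xi$ has period $2\pi/\nu$. Near an isolated fixed point, choose holomorphic coordinates $(\zeta_1,\zeta_2)$ in which $JY=-\xi$ acts linearly, with frequencies $\nu w_1,\nu w_2$ for coprime integers $w_1,w_2$. These frequencies are the eigenvalues of $-\Hess x$, so \eqref{lap} gives
\begin{equation}\label{weights}
\nu(w_1+w_2)=\mu(x).
\end{equation}
If $\mathcal C$ is a point, we call its weights $(m_1,m_2)$. If $\mathcal C$ is a curve, its weights are $(1,0)$, and we let $b$ be its self-intersection.

At a saddle the weights are $(p,-q)$, and \eqref{weights} shows that $p>q\geq1$. The axis along which $x$ decreases has isotropy $\ZZ_p$, the other axis has isotropy $\ZZ_q$, and $z=\zeta_1^q\zeta_2^p$ is an invariant holomorphic function. The gradient flow identifies the Riemann surfaces $\{x=c\}/S^1$ between critical values, and the coordinate $z$ extends this identification across each saddle. Thus
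$$(\overline M-\mathcal C)/S^1=\Sigma\times[0,x_*)$$
for one compact Riemann surface $\Sigma$. This is $\mathcal C$ if $\mathcal C$ is a curve, and $\CP_1$ otherwise.

Along a line $\{o\}\times[0,x_*)$, the order of the isotropy group changes only at saddles, where it drops. Call its successive values $n_0>\dots>n_k$, and call the levels of the saddles $x_1<\dots<x_k$. The segment just after $x_j$ is the image of an invariant curve whose normal weights at its two ends are $n_{j-1}$ and $-n_{j+1}$. (If it reaches a point core along a free orbit, there is nothing to check at that end.) These weights are congruent modulo $n_j$. With \eqref{weights}, this proves \eqref{chain}.

When $\mathcal C$ is a curve, each such segment corresponds to an embedded sphere of self-intersection $-e_j$, where
\begin{equation}\label{selfint}
e_j=\frac{n_{j-1}+n_{j+1}}{n_j}.
\end{equation}
The gradient flow then exhibits $\overline M$ as the star-shaped plumbing of $\mathcal C$ and these spheres; cf.~\cite{ow}.

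\section{The Toda Equation}\label{toda}

Fix a smooth conformal metric $g_0$ on $\Sigma$, with area form $dA$, Laplacian $\Delta_0$ and Gauss curvature $K_0$. By \cite{leb91}, a K\"ahler metric with Killing field $\xi=J\nabla x$ takes the form
\begin{equation}\label{ansatz}
g=V(dx^2+e^vg_0)+V^{-1}\eta^2,\qquad d\eta=F:=(Ve^v)_x\,dA+d^cV\wedge dx
\end{equation}
away from the zeros of $\xi$. Here $\eta(\xi)=1$, $V=|\nabla x|^{-2}$, and $d^c$ acts along $\Sigma$, with $dd^cV=\Delta_0V\,dA$. Conversely, such data always define a K\"ahler metric. Its scalar curvature is $-(\Delta_0v-2K_0+(e^v)_{xx})/(Ve^v)$, and $\Delta x=v_x/V$.

Introduce the ordinary differential operators
$$\D\phi=\frac{12\phi-6x\phi'}{12+s^3},\qquad L\phi=\phi''+s\,\D\phi .$$
Equation \eqref{kappa}, and the requirement that the scalar curvature be $s=\pm x$, then become
\begin{equation}\label{system}
V=\frac{12-6xv_x}{12+s^3},\qquad \T(v):=\Delta_0v-2K_0+Le^v=0;
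\end{equation}
cf.~\cite{ll1,tod}. Note that $Ve^v=\D e^v$. Differentiating $(12+s^3)\D\phi$ twice gives
\begin{equation}\label{ident}
(\D\phi)''=-\frac{(L\phi)'}{2\mu},\qquad\text{and so}\qquad (Ve^v)_{xx}+\Delta_0V=-\frac{\partial_x\T(v)}{2\mu}.
\end{equation}

\begin{lem}\label{converse}
If $v$ solves \eqref{system} and $V>0$, then $F$ is closed. For any $\eta$ with $d\eta=F$, the metric $h=x^{-2}g$ satisfies $\Ric=-3h$.
\end{lem}
\begin{proof}
The first claim is \eqref{ident}. The metric $g$ is then K\"ahler, $s$ is a Killing potential, and $\kappa=-12$. Since $d\Delta s=-2\Ric(\nabla s,\cdot)$ for a Killing potential,
$$0=d\kappa=-12\,(s\Ric_0+2\Hess_0s)(\nabla s,\cdot).$$
A $J$-invariant trace-free symmetric tensor with non-trivial kernel vanishes in dimension four. This proves \eqref{tf}.
\end{proof}

Given a skeleton, we call the points $(o_i,x_j)$ {\em saddles}. Let $\beta_i(x)=1-1/n_j$ between the $j^{\rm th}$ and $(j+1)^{\rm st}$ levels of the $i^{\rm th}$ chain, starting from $\beta_i=1-1/n_0$ at $x=0$. These step functions are non-increasing. Let $B$ be the orbifold obtained from $\Sigma\times[0,x_*)$ by deleting the saddles and assigning the order $n_j$ to the corresponding segments. We say that $v$ is {\em orbifold-smooth} if $e^vg_0$ lifts to a smooth family of metrics in the uniformizing coordinates $z^{1/n_j}$. Between saddles, an orbifold-smooth solution of \eqref{system} satisfies
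\begin{equation}\label{sing}
\T(v)=-4\pi\sum_i\beta_i(x)\,\delta_{o_i}
\end{equation}
in the sense of distributions. Set $\chi_x=\chi(\Sigma)-\sum\beta_i(x)$.

\begin{prop}\label{necessary}
Parts {\rm I} and {\rm III} of Theorem \ref{geom} hold.
\end{prop}
\begin{proof}
Let $N(x)=\int_\Sigma Ve^vdA$ be the area of the reduced space. By \cite{dh}, $N$ is continuous, and $N'=\int_\Sigma F$ is $2\pi/\nu$ times the Euler number of the level set. This Euler number is $b$ near $\mathcal C$, and grows by $1/pq$ when one passes a saddle in the direction of the boundary. Thus $N$ is given by \eqref{area}, where $N_*$ is the area of $\mathcal C$. Since $V=1$ at $x=0$, the quotient metric on the boundary is $e^vg_0$, and has area $N(0)$.

The function $P(x)=\int_\Sigma e^vdA$ is the integral of $|\xi|^2$ over the reduced space. It is continuous, and $P(x_*)=0$. Since $\D P=N$, it is $C^1$. Integrating \eqref{sing} gives
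\begin{equation}\label{ode}
LP=4\pi\chi_x .
\end{equation}
On the other hand, $\D P=N$ and $P(x_*)=0$ imply that
\begin{equation}\label{top}
LP(x_*)=-2\mu(x_*)N'(x_*)+\frac{s_*^3-6}{3s_*^2}N_* .
\end{equation}
If $\mathcal C$ is a curve, \eqref{ode} and \eqref{top} yield \eqref{core}. This proves I.

If $M$ is not simply connected, Lemma \ref{crit} shows that $\xi$ is periodic and $\chi_x\leq0$. Set $\varpi=(12+s^3)^2$, so that $\varpi^{-1}L$ is formally self-adjoint. The kernel of $L$ is spanned by
$$H_0=x(24-s^3)\qquad\text{and}\qquad 6-s^3 .$$
If $s_*^3\geq24$, then $c=24^{1/3}\leq x_*$, and Green's formula gives the contradiction
$$0\geq\int_0^c\frac{H_0\,LP}{\varpi}\,dx=\frac{PH_0'}{\varpi}(0)-\frac{PH_0'}{\varpi}(c)>0 .$$
\end{proof}

The calculation can be reversed.

\begin{lem}\label{P}
Given a skeleton with $N(0)>0$, define $P$ by $\D P=N$ and $P(x_*)=0$. Then $P$ solves \eqref{ode}, is positive on $[0,x_*)$, and has $P(0)=N(0)$. At $x_*$ it vanishes to exactly first order for a curve core, and to exactly second order for a point core.
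\end{lem}
\begin{proof}
By \eqref{top}, equation \eqref{ode} holds at $x_*$ for either kind of core. By \eqref{ident}, $LP$ is locally constant away from the levels of the saddles, and a saddle with orders $p>q$ contributes the jump
$$2\mu\cdot\frac{2\pi}{\nu pq}=4\pi\Big(\frac1q-\frac1p\Big).$$
This proves \eqref{ode}. Hence $P$ is smooth at $0$, and $P(0)=\D P(0)=N(0)$. Finally, $N>0$ on $[0,x_*)$ by concavity, and $(P/x^2)'=-2\mu N/x^2$. The remaining claims follow.
\end{proof}

Any positive solution $H$ of $LH=0$ puts the equation in a normal form:
\begin{equation}\label{normal}
u=v-\log H,\quad dy=\frac{\varpi}{H^2}dx,\quad\Lambda=\frac{\varpi^2}{H^3}\qquad\Longrightarrow\qquad Le^v=\Lambda\,(e^u)_{yy}.
\end{equation}
When $s_*^3<24$, we may take
\begin{equation}\label{H}
H=x(24-s^3)+\delta(6-s^3),
\end{equation}
which is positive on all of $[0,x_*]$ for small $\delta>0$. This is the only role of the bound on $s_*$.

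The following comparison principle uses Kato's inequality \cite{kato} in the manner of Brezis and Strauss \cite{bs}.

\begin{lem}\label{compare}
Let $H>0$ solve $LH=0$ on an interval $I$. Let $v_1,v_2$ be continuous and locally $W^{2,2}$ on $(\Sigma-\{o_i\})\times I$, and suppose that $\T(v_1)\geq\T(v_2)$ wherever $v_1>v_2$. Assume that $e^{v_1}$ is locally integrable on $\Sigma\times I$, and that $(v_1-v_2)_+$ is $O(\log|z|)$ near the lines $\{o_i\}\times I$ and locally bounded away from finitely many points. Then
$$D=H^{-1}\int_\Sigma(e^{v_1}-e^{v_2})_+\,dA$$
is a convex function of $y$. In particular, $v_1\leq v_2$ if $D\to0$ at both ends of $I$. The same holds with $\T(v)-\eps v$ in place of $\T(v)$, where $\eps>0$, and also over a disk in $\Sigma$ near whose boundary $v_1\leq v_2$.
\end{lem}
\begin{proof}
Kato's inequality, applied to each term separately, gives
$$\Delta_0(u_1-u_2)_++\Lambda\,\partial_y^2(e^{u_1}-e^{u_2})_+\geq0$$
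off the lines. Let $G_i\leq0$ satisfy $\Delta_0G_i=4\pi\delta_{o_i}-c_0$, with $c_0$ constant. Test the inequality against $\psi_\sigma\varphi(y)/\Lambda$, where $\varphi\geq0$ has compact support and $\psi_\sigma=(1+\sigma\sum G_i)_+$. The positive part of $\Delta_0\psi_\sigma$ has mass $O(\sigma)$, and lives where $|\log|z||$ is comparable to $1/\sigma$. Our hypotheses give $\int\varphi\,(u_1-u_2)_+dy=o(|\log|z||)$. Letting $\sigma\to0$, we obtain $\int D\varphi''dy\geq0$.
\end{proof}

\section{The Dirichlet Problem}\label{dirichlet}

For the next two sections, fix a skeleton with $s_*^3<24$ and a boundary metric $\check g=e^fg_0$. Let $P$ be as in Lemma \ref{P}.

\begin{prop}\label{exist}
There is an orbifold-smooth function $v$ on $B$, equal to $f$ at $x=0$, which solves \eqref{sing} as a distribution on $\Sigma\times(0,x_*)$. It has the following properties.
\begin{enumerate}[{\rm (a)}]
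\item $v\leq f+C$, and $v$ is bounded below on $\Sigma\times[0,c]$ for each $c<x_*$.
\item $\int_\Sigma e^vdA=P$.
\item For some $H>0$ of the form \eqref{H}, $u=v-\log H$ is non-increasing in $x$.
\item $V$ is bounded below by a positive constant.
\end{enumerate}
\end{prop}
\begin{proof}
{\em Step 1: Regularization.} Put
$$G_i^\eps=\log(e^{G_i}+\eps^2),\qquad 4\pi\delta_i^\eps=\Delta_0G_i^\eps+c_0 .$$
Then $\delta_i^\eps\geq0$ and $\delta_i^\eps\to\delta_{o_i}$. Smooth each $\beta_i$, within distance $\eps$ of its jumps, to a non-increasing function $\beta_i^\eps$. The function
$$S^\eps=2K_0-4\pi\sum\beta_i^\eps\delta_i^\eps$$
is then non-decreasing in $x$.

Write $f=\Gamma+f_0$, where $\Gamma=-\sum\beta_i(0)G_i$. Since $\check g$ has bounded curvature, $|\Delta_0f_0|\leq Ce^\Gamma$, and $e^\Gamma\in L^a$ for some $a>1$. Cut off $\Delta_0f_0$ within distance about $\eps$ of the $o_i$, correct its mean, and solve Poisson's equation. This gives smooth functions $f_0^\eps\to f_0$, uniformly on $\Sigma$ and smoothly away from the $o_i$, for which $f^\eps=f_0^\eps-\sum\beta_i(0)G_i^\eps$ satisfies
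\begin{equation}\label{feps}
-C\leq f^\eps\leq f+C,\qquad |\Delta_0f^\eps-S^\eps|_{x=0}|\leq C_0e^{f^\eps}.
\end{equation}
Let $\Theta_\eps$ solve $L\Theta_\eps=-2C_0$ with $\Theta_\eps(0)=1$ and $\Theta_\eps(x_*)=\eps$. By \eqref{normal}, $\Theta_\eps\geq\eps/C$. Fix $\delta$ in \eqref{H} so small that
$$H'(0)/H(0)=4/\delta>\Theta_\eps'(0)\qquad\text{for all }\eps\in[0,1].$$

We now solve
\begin{equation}\label{approx}
\Delta_0u-\eps u+\Lambda(e^u)_{yy}=S^\eps,\qquad u|_{x=0}=f^\eps-\log H(0),\quad u|_{x=x_*}=-M_\eps ,
\end{equation}
where the constant $M_\eps$ is so large that $-M_\eps$ is a subsolution lying below the data at $x=0$, and $e^{-M_\eps}H(x_*)\leq\eps e^{f^\eps}$. To do so, scale the source and boundary values by a parameter in $[0,1]$. Large constants are barriers, so Lemma \ref{compare} bounds $u$. After division by $\Lambda$, the equation is then uniformly elliptic and in divergence form, and the De Giorgi-Nash and Schauder estimates \cite{gt} bound all derivatives. The linearization is injective by the argument of Lemma \ref{compare}, and hence invertible. The continuity method therefore produces a smooth solution $u=u^\eps\geq-M_\eps$. Set $v^\eps=u^\eps+\log H$.

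{\em Step 2: Barriers.} By \eqref{feps} and the monotonicity of $S^\eps$, the function $f^\eps+\log\Theta_\eps$ is an upper barrier for $v^\eps$ when $\eps$ is small. Next let $L\theta=2C_0$, with $\theta(0)=1$ and $\theta(c)=0$. If $c$ is small, $\theta>0$ on $[0,c)$, and $f^\eps+\log\theta$ is a lower barrier there. Thus
\begin{equation}\label{barrier}
v^\eps\leq f^\eps+\log\Theta_\eps\ \text{ everywhere},\qquad v^\eps\geq f^\eps+\log\theta\ \text{ for }x<c .
\end{equation}

{\em Step 3: Monotonicity.} We have $u_y\leq0$ at $x=0$, by \eqref{barrier} and the choice of $\delta$. We also have $u_y\leq0$ at $x=x_*$, because $u\geq-M_\eps$. Differentiating \eqref{approx} gives
$$\Delta_0u_y-\eps u_y+\big(\Lambda\,(e^uu_y)_y\big)_y=S^\eps_y\geq0 .$$
By Kato's inequality, $D=\int(e^uu_y)_+dA$ satisfies $(\Lambda D')'\geq0$. Since $D$ vanishes at both ends, $u_y\leq0$ everywhere.

{\em Step 4: Interior bounds.} Let $A^\eps=\int e^udA$. By \eqref{approx} and \eqref{barrier},
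$$\Lambda A^\eps_{yy}=\int(S^\eps+\eps u)\,dA\leq\int S^\eps dA+o(1).$$
Comparison with \eqref{ode} shows that $A^\eps\geq P/H-o(1)$.

Let $\varphi(y)\geq0$ be supported in the open interval, with $\int\varphi\,dy=1$, and denote averages with respect to $\varphi\,dy$ by a bar. Then
\begin{equation}\label{average}
(\Delta_0-\eps)\bar u=\bar S^\eps-\int(\Lambda\varphi)''e^u\,dy .
\end{equation}
By \eqref{barrier}, the last term is bounded in $L^a$. So $\bar u+\sum\bar\beta_i^\eps G_i^\eps$ has bounded oscillation, and it is bounded above by \eqref{barrier}. It is also bounded below. Otherwise Step 3 would make $A^\eps$ arbitrarily small at a level just beyond the support of $\varphi$, whereas $P>0$.

By Step 3 again, $u$ at any level lies between an average over slightly larger values of $y$ and an average over slightly smaller ones. With \eqref{barrier}, this bounds $u$ below on each $\Sigma\times[0,c]$, $c<x_*$. It also bounds $|u+\sum\beta_iG_i^\eps|$ near each point of $B$.

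{\em Step 5: The limit.} Elliptic estimates now give a subsequence which converges smoothly off the lines $\{o_i\}\times[0,x_*)$. By dominated convergence, the limit $v$ solves \eqref{sing} as a distribution, and it satisfies (a) and (c). In a uniformizing coordinate, it is a bounded solution of a uniformly elliptic divergence-form equation on the complement of a line. A line has capacity zero, so $v$ is orbifold-smooth, up to and including $x=0$. The function $\int e^vdA$ solves \eqref{ode} and has the same boundary values as $P$, so (b) follows. Finally, (c) gives
$$V\geq\frac{\D H}{H}=\frac{12x+6\delta}{H}>0 .$$
\end{proof}

\section{Filling in the Fixed Points}\label{fill}

We first build the complement of the fixed-point set. Begin with the disk bundle of degree $b$ over $\Sigma$, or with the ball with weights $(m_1,m_2)$. Moving toward $x=0$, attach an equivariant $2$-handle with weights $(n_{j-1},-n_j)$ at each saddle. The divisibility conditions in \eqref{chain} say exactly that the slice representations match. Deleting the fixed points leaves an orbifold circle bundle $M^\circ\to B$, whose fibers we give period $2\pi/\nu$.

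The group $H_2(B,\RR)$ is generated by a level surface and by small spheres around the saddles. The integral of $F$ over a level surface is $N'$, by Proposition \ref{exist}(b). By \eqref{ident} and \eqref{sing}, its flux out of a saddle with orders $p>q$ is
$$-\frac{4\pi}{2\mu}\Big(\frac1q-\frac1p\Big)=-\frac{2\pi}{\nu pq}.$$
These are the periods of the curvature of $M^\circ$. We can thus choose a connection $\eta$ with $d\eta=F$. By Lemma \ref{converse}, we obtain a K\"ahler metric $g$ on $M^\circ$, smooth up to $x=0$, for which $h=x^{-2}g$ is Einstein.

It remains to extend $h$ across the fixed points. Since $|W_+|$ has a non-zero limit there, $s$, $J$ and $g$ will then automatically extend as well.

Near an isolated fixed point at level $x_0$, the bundle $M^\circ$ is modeled on $\CC^2-\{0\}$. Let $v_E,V_E,\eta_E$ be the data \eqref{ansatz} of the Euclidean metric, with moment map $x=x_0-\frac\nu2(w_1|\zeta_1|^2+w_2|\zeta_2|^2)$.

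\begin{lem}\label{remove}
If $v-v_E$ is bounded near such a point, then $h$ extends smoothly across it.
\end{lem}
\begin{proof}
Dilation of $\CC^2$ by $\lambda$ acts holomorphically on the variable $z$, and multiplies $x-x_0$ by $\lambda^2$ and $e^{v_E}dA$ by $\lambda^4$. Use it to pull our solution back from the annulus $|\zeta|\approx\lambda$ to a fixed annulus, and rescale. We obtain uniformly bounded solutions of equations which differ from $\Delta_0v-2K_0+(e^v)_{xx}=0$ by lower-order terms with coefficients $O(\lambda^2)$. All derivatives are therefore uniformly bounded in orbifold charts, and \eqref{system} shows that the same is true of $\lambda^2V$.

Now $\lambda^2V$ is a positive solution of the linear equation $(Ve^v)_{xx}+\Delta_0V=0$. The flux of $F$ through the link is non-zero and scale-invariant, so $\lambda^2V$ cannot be uniformly small. Harnack's inequality thus bounds it away from zero.

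The form $F-d\eta_E$ has zero flux, and so has a primitive with scale-invariant bounds on each dyadic annulus. As the annuli have $H^1=0$, these primitives can be patched together. After a gauge transformation, $h$ is therefore uniformly equivalent to the Euclidean metric, and its $\ell^{\rm th}$ derivatives are $O(|\zeta|^{-\ell})$. The boundary terms in the Gauss-Bonnet formula for $\{\lambda\leq|\zeta|\leq\lambda_0\}$ then remain bounded as $\lambda\to0$. Since $h$ is Einstein, its curvature is thus in $L^2$.

Finally, an Einstein metric on a punctured $4$-ball that is uniformly equivalent to the Euclidean metric and has $L^2$ curvature extends smoothly, in suitable coordinates. This is a special case of \cite[Theorem 5.1]{bkn}.
\end{proof}

\begin{prop}\label{saddle}
The metric $h$ extends smoothly across each saddle.
\end{prop}
\begin{proof}
Let the saddle be at $z=0$, $x=x_0$, with orders $p>q$. We may take $g_0=|dz|^2$ locally. Define $r_1,r_2\geq0$ and $E(t,z)$ by
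$$pr_1-qr_2=t,\qquad r_1^qr_2^p=|z|^2,\qquad E=\frac{r_1r_2}{|z|^2}.$$
With $r_j=|\zeta_j|^2$, we see that $E$ is $e^{v_E}$, up to constant rescalings of $E$ and $t$. Setting $R=p^2r_1+q^2r_2$, one computes that
\begin{gather}
\frac{E_t}E=\frac{p-q}R,\qquad\frac{\partial\log(r_1r_2)}{\partial\log|z|}=\frac{2(pr_1+qr_2)}R\in\Big[\frac2p,\frac2q\Big],\label{E1}\\
-\frac14\Delta_0\log E=E_{tt}=-pq(p-q)\frac{tE}{R^3}.\label{E2}
\end{gather}
The functions $E_c(t,z)=c^2E(t,cz)$, $c>0$, also satisfy $\Delta_0\log E_c=-4(E_c)_{tt}$, and $(E_c)_{tt}$ has the sign of $-t$. By \eqref{E1}, the ratio $E_c/E$ lies between $c^{2/p}$ and $c^{2/q}$.

Let $H$ now be any solution of $LH=0$ which is positive near $x_0$. In the associated normal form \eqref{normal}, put $t=y(x_0)-y$ and $\Lambda_0=\Lambda(x_0)$. Then
$$v_c=\log\frac{4HE_c}{\Lambda_0}\qquad\text{satisfies}\qquad\T(v_c)=4\Big(\frac\Lambda{\Lambda_0}-1\Big)(E_c)_{tt}.$$
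For small $|t|$, the right-hand side has the sign of $\Lambda'(x_0)$, independently of $c$. But $\Lambda=\varpi^2/H^3$, and $H'(x_0)/H(x_0)$ is at our disposal. One choice of $H$ therefore makes all the $v_c$ subsolutions, and another makes them all supersolutions.

On the boundary of a small box around the saddle, $v-v_1$ is bounded, because $v$ is orbifold-smooth. Take $c$ small for the subsolution and large for the supersolution. By Proposition \ref{exist}(a), Lemma \ref{compare} applies, and traps $v$ between the two throughout the box. Since $tE_t/E$ is bounded by \eqref{E1}, each barrier differs from $v_E$ by a bounded function. Now apply Lemma \ref{remove}.
\end{proof}

We turn to the core. Fix $x'<x_*$ beyond all the saddles, and set $r=x_*-x$. On $[x',x_*)$ the orbifold structure of $\Sigma$ is constant. We take $g_0$ to be a smooth metric on this orbifold, so that $v$ is smooth. If $L\Theta=-1$, $\Theta(x')=1$ and $\Theta(x_*)=0$, then $\log(C\Theta)$ is an upper barrier for large $C$. Hence
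\begin{equation}\label{upper}
e^v\leq Cr .
\end{equation}
Below, $H$ and $u$ are as in Proposition \ref{exist}(c).

\begin{prop}\label{bolt}
For a curve core, $g$ extends smoothly across a copy of $\Sigma$ at $x=x_*$.
\end{prop}
\begin{proof}
Let $H_*$ be a solution of $LH_*=0$ which vanishes at $x_*$ and is positive on $[x',x_*)$, and set $w=e^v/H_*$. By \eqref{upper}, $w$ is bounded above. We claim that it is bounded away from zero.

Use the normal form associated with $H_*$, in which $y$ is comparable to $1/r$ and $\Lambda$ to $y^3$ as $r\to0$. Differentiating the equation as in Step 3 above shows that $D=\int|w_y|\,dA$ satisfies $(\Lambda D')'\geq0$. Since $u$ is monotone, $\int|(e^u)_x|\,dA=|(P/H)'|$ is bounded. It follows that $\int|w_x|\,dA\leq C/r$, so that $D\leq Cr\to0$. The maximum principle then gives
$$D\leq C\int_y^\infty\frac{dy}\Lambda\leq\frac C{y^2}.$$
Thus $\int D\,dy<\infty$, and $w$ converges as $r\to0$, almost everywhere and in $L^1(\Sigma)$. The limit has integral $\lim P/H_*>0$. Consequently, there is a set $\mathcal E\subset\Sigma$ of positive measure such that $w$ has a positive lower bound on $\mathcal E\times[x',x_*)$.

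Solve $\Delta_0\phi=2K_0-c\,1_{\mathcal E}$, for the appropriate constant $c$. For small $\lambda>0$, the function $\phi+\log(\lambda H_*)$ solves $\T=0$ off $\mathcal E$, and lies below $v$ both over $\mathcal E$ and at $x=x'$. By Lemma \ref{compare}, it lies below $v$ everywhere. This proves the claim.

Following \cite{ll1}, we now write $r=|X|^2$ for $X\in\RR^4$. With $H_*=r\,l(r)$, the equation becomes
$$\frac l\varpi(\Delta_0\log w-2K_0)+\frac14\,{\rm div}_X\Big(\frac{l^2}\varpi\nabla_Xw\Big)=0 .$$
This is uniformly elliptic and in divergence form, and $\{X=0\}$ has capacity zero. Hence $w$ is smooth on $\Sigma\times\{|X|^2<x_*-x'\}$. Being radial in $X$, it is a smooth positive function of $(z,r)$ up to $r=0$.

By \eqref{system} and \eqref{core}, $V-1/(2\nu r)$ is therefore smooth. So $Ve^v$ is smooth and positive, and $F$ is smooth. If $r=\nu\rho^2/2$, we find that
$$V\,dx^2+V^{-1}\eta^2=(1+r\psi)\,d\rho^2+(1+r\psi)^{-1}\rho^2(\nu\eta)^2$$
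for a smooth function $\psi(z,r)$. Since $\nu\eta$ has period $2\pi$, the metric closes up smoothly.
\end{proof}

For a point core, the scaling of $z$ no longer produces an ordered family of barriers, so we argue in four dimensions instead.

\begin{prop}\label{nut}
For a point core, $h$ extends smoothly across a single point at $x=x_*$.
\end{prop}
\begin{proof}
We first show that, for small $r$,
\begin{equation}\label{lower}
v\geq-C|\log r| .
\end{equation}
Use \eqref{average}, with $\eps=0$ and with $\varphi$ a standard bump function supported between the levels $x_*-r$ and $x_*-r/2$. By \eqref{upper} and Lemma \ref{P}, $\Delta_0\bar u$ is $O(1/r)$ in $L^\infty$ and $O(1)$ in $L^1$. The Green's function of $\Sigma$ has a logarithmic singularity, so the oscillation of $\bar u$ is $O(|\log r|)$. Moreover,
$$u(\cdot,x_*-r)\geq\bar u\geq u(\cdot,x_*-r/2),$$
and the maximum of the last function is at least $2\log r-C$, by Lemma \ref{P}. This proves \eqref{lower}.

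Let $U=\{x>x'\}\subset M^\circ$. The flows of $Y$ and $JY$ embed $U$ in a holomorphic orbifold $\CC^\times$-bundle over $\Sigma=\CP_1$. This bundle is topologically $\CC^2-\{0\}$, with weights $(m_1,m_2)$, and is holomorphically so because $H^1(\Sigma,\mathcal O)=0$. Let $t$ be the flow time of $Y$, with $t=0$ at $x=x'$. Along a flow line,
$$-\frac{dt}{dx}=V=\frac{\D H}H-\frac{u_x}{2\mu},$$
and both terms are non-negative. By \eqref{upper} and \eqref{lower}, $-t$ is thus uniformly comparable to $|\log r|$ as $r\to0$. So $U$ is a punctured neighborhood of $0\in\CC^2$, and $\int_{-\infty}^0r\,dt$ is uniformly bounded along flow lines.

Let $g_E$ be the Euclidean metric, and let $e^\phi$ be the ratio of the volume forms of $g$ and $g_E$. The Euclidean divergence of $Y$ is $2\nu(m_1+m_2)=2\mu(x_*)$. Hence \eqref{lap} gives
$$Y(\phi-2\log x)=2\mu(x)-2\mu(x_*)=O(r).$$
Integrating along flow lines, we conclude that $\phi$ is bounded.

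Next set $\Phi=\log\tr_gg_E$. The Chern-Lu inequality \cite{lu} says that
$$\tfrac12\Delta\Phi\geq e^{-\Phi}\langle\Ric,g_E\rangle .$$
By \eqref{tf} and \eqref{lap}, $\Ric\geq-2x^{-1}\Hess x-Cg$. Since $\mathcal L_Yg_E\geq0$, we also have $Y(e^\Phi)\geq2\langle\Hess x,g_E\rangle$. Therefore
$$x^{-2}\Delta_h\Phi=\Delta\Phi-\frac2x\langle\nabla x,\nabla\Phi\rangle\geq-C .$$
On the other hand, \eqref{lap} says that $x^{-2}\Delta_hr=2\mu$. For large $C_1$ and $C_2$, the function $\Psi=(\Phi+C_1r-C_2)_+$ is thus $h$-subharmonic, and vanishes near $x=x'$.

We claim that $\Psi\equiv0$. Let $\omega$ and $\omega_E$ be the two K\"ahler forms. Applying Stokes' theorem to $\omega\wedge dd^c$ of a smoothing of $\max(|\zeta|^2,\sigma)$, and letting $\sigma\to0$, shows that $\omega\wedge\omega_E$ has finite mass. Thus $e^\Psi$ is integrable with respect to $g$. Caccioppoli's inequality, with a cutoff depending only on $r/\sigma$, now gives
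$$\int_{r>2\sigma}|\nabla\Psi|^2\leq\frac C{\sigma^2}\int_{r<2\sigma}\Psi^2V^{-1}.$$
Here $V^{-1}$ is bounded, and its integral over $\{r<2\sigma\}$ is a constant multiple of $\int_{x_*-2\sigma}^{x_*}P\,dx=O(\sigma^3)$. Splitting the domain according to whether $\Psi\leq6|\log\sigma|$, we bound the right-hand side by $C\sigma|\log\sigma|^2$. Letting $\sigma\to0$ proves the claim.

Thus $g_E\leq Cg$, and, since $\phi$ is bounded, $g$ and $g_E$ are uniformly equivalent. It follows that $r$, which is the integral of $|Y|^2$ along the backward flow line, is comparable to $|\zeta|^2$. Also, $e^vdA$ is the contraction of the volume form with $Y$ and $JY$, and so is comparable to its Euclidean counterpart at the same point of $U$. Changing $r$ by a bounded factor changes $v_E$ by a bounded amount. Hence $v-v_E$ is bounded as a function on $B$, and Lemma \ref{remove} applies.
\end{proof}

\section{The Proofs of the Main Results}\label{proofs}

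\noindent{\bf Proof of Theorem \ref{geom}.} By Proposition \ref{necessary}, only part II remains. Propositions \ref{saddle}, \ref{bolt} and \ref{nut} complete $M^\circ$ to a compact K\"ahler surface with boundary $\{x=0\}$, on whose interior $x^{-2}g$ is Einstein. This is a Hermitian Poincar\'e-Einstein metric. Its isotropy groups, critical levels, reduced areas and boundary metric are the prescribed ones.

Now suppose that two solutions have the same skeleton and boundary metric, and let $v_1,v_2$ be the associated functions on $B$. Their difference is locally bounded on $B$. Because $V>0$, each $v_j-2\log x$ decreases with $x$, and so $v_j=O(\log|z|)$ near the saddles. Moreover, $v_1=v_2$ at $x=0$, and $P(x_*)=0$. Lemma \ref{compare}, with $H$ given by \eqref{H}, therefore shows that $v_1=v_2$. Hence $V$ and $F$ agree, too.

The two circle bundles have the same slice representations and the same real Euler class. They are thus isomorphic, since the underlying space of $B$ has torsion-free $H^2$. The connections then differ by a closed $1$-form. Modulo gauge transformations, this is an element of $H^1(\Sigma,\RR)/H^1(\Sigma,\ZZ)$. Every element occurs, because \S\ref{fill} allows any $\eta$ with $d\eta=F$.\hfill\rule{.5em}{1em}

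\bigskip
\noindent{\bf Proof of Theorem \ref{topo}.} Suppose that $M$ carries such a metric. By \S\ref{morse}, it is a star-shaped plumbing around a curve of genus $\gamma\geq1$. Putting $x_{k+1}=x_*$ in each chain, we obtain
\begin{equation}\label{diff}
\mu(x_j)-\mu(x_{j+1})=\nu\,n_j(e_j-2)
\end{equation}
from \eqref{core}, \eqref{chain} and \eqref{selfint}. The function $\mu(x)$ is strictly decreasing where $s^3<6$, and strictly increasing where $s^3>6$. By \eqref{core}, $s_*^3>6$ if and only if $b>2\gamma-2$.

If $s_*^3\leq6$, equation \eqref{diff} gives $e_j\geq3$ for all $j$. If $s_*^3>6$, the inequality $\mu(x_j)\geq\nu=\mu(x_*)$ forces every saddle to lie in the range where $\mu$ decreases. Hence $e_j\geq3$ for $j<k$, and $e_k\geq2$.

Conversely, suppose that we are given a plumbing as in the theorem. Give the central surface any complex structure, and choose one point $o_i$ for each arm. Define the $n_j$ by \eqref{selfint}, starting from $(n_k,n_{k+1})=(1,0)$. Choose $s_*>0$ with $s_*^3$ close to $6$, in such a way that $s_*^3-6$ has the sign of $2-2\gamma+b$. Define $\nu$ and $N_*$ by \eqref{core}; if $b=2\gamma-2$, this means that $s_*^3=6$ and that $N_*$ is arbitrary. In all cases we can make $N_*$ as large as we like.

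Let $x_j$ be the solution of \eqref{chain} in the range where $\mu$ decreases. By \eqref{diff} and our hypotheses, $0<x_1<\dots<x_k<x_*$. The other terms in \eqref{area} stay bounded, so $N(0)>0$ when $N_*$ is large. Theorem \ref{geom} now supplies a metric, and by \S\ref{morse} it lives on the given plumbing.\hfill\rule{.5em}{1em}

\bigskip
\noindent{\bf Proof of Corollary \ref{ball}.} Since all Morse indices are even and the ball has $b_2=0$, the core must be a point, and there are no saddles. The action on the boundary is free exactly when $m_1=m_2=1$. For $s_*<0$, we then have
$$N(0)=\frac{48\pi x_*^2}{12-x_*^3},$$
which takes each positive value exactly once. The area of $\check g$ thus determines the skeleton, and Theorem \ref{geom} applies.\hfill\rule{.5em}{1em}

\section{Remaining Problems}\label{open}

The existence half of the proof of Theorem \ref{topo} never used the assumption that $\gamma\geq1$. The corresponding plumbings of spheres therefore also carry infinite-dimensional families of Hermitian Poincar\'e-Einstein metrics. However, two simply connected cases are not settled here.

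First, if $\xi$ is not periodic, the closure of its flow is a $2$-torus, and the core is a point. The natural skeletons then have at most two chains, with real weights.

\begin{quest}
Does Theorem \ref{geom} extend to these skeletons, for rotationally symmetric boundary metrics?
\end{quest}

Second, solutions with $s_*^3\geq24$ do exist. The AdS-Schwarzschild metric with horizon radius $r_+$ has $s_*^3=6+6/r_+^2$, so our bound fails exactly when $r_+^2\leq1/3$. This is the familiar threshold between large and small black holes. Beyond it, $L$ has no positive solution on $[0,x_*]$, and Lemma \ref{compare} is no longer available on the whole interval. Part I of Theorem \ref{geom} still applies, but we have neither existence nor uniqueness.

\begin{quest}
When $s_*^3\geq24$, which boundary metrics arise from Hermitian Poincar\'e-Einstein metrics?
\end{quest}

\end{document}
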